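\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ro}{\R_*}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Critical fractional Hardy inequalities by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ground state representation and the criticality
theorem of Bogdan, Dyda, and Szczukiewicz for Sobolev--Bregman forms on the
real line, by integrating first along lines through the origin.
\end{abstract}

\maketitle

\section{Introduction}

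Fix $\alpha\in(0,2)$ and $p\in(1,\infty)$, and write
$a^{\langle p-1\rangle}:=|a|^{p-1}\sign(a)$. This note concerns the
Sobolev--Bregman form
\begin{equation}\label{e.form}
\E_{k,p}[u]:=\frac12\int_\R\int_\R (u(x)-u(y))
\big(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle}\big)\,k(x,y)\,dx\,dy,
\end{equation}
where $k$ is symmetric, homogeneous of degree $-\alpha-1$, and satisfies
$0\le k(x,y)\le c|x-y|^{-\alpha-1}$. A function $w$ such that
$\E_{k,p}[u]\ge\int|u|^pw\,dx$ is a \textit{Hardy weight}, and a maximal such
function is called \textit{critical}.

For $p=2$ and the kernel of the fractional Laplacian, the sharp Hardy
inequality is due to Herbst \cite{Herbst}. Frank, Lieb, and Seiringer
\cite{FLS} expressed its deficit as a nonnegative double integral, which is
known as the \textit{ground state representation}, and Takeda and Uemura
\cite{TU} proved criticality. For general $p$, sharp constants were found by
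Bogdan, Jakubowski, Lenczewska, and Pietruska-Pa{\l}uba \cite{BJLP} on $\R^d$
and by Kijaczko and Lenczewska \cite{KL} on the half-space. Recently, Bogdan,
Dyda, and Szczukiewicz \cite[Theorems 3.1 and 3.3]{BDS} obtained ground state
representations and a family of critical Hardy weights for all the forms
\eqref{e.form}. We reprove these two theorems for the same kernels,
parameters, and functions.

Our \textit{first aim} is to obtain the representation without approximation.
The difficulty is that the terms which produce the Hardy weight need not be
integrable near the diagonal. In \cite[Subsection 4.1]{BDS} this is overcome by
proving the identity for a class of less singular kernels, truncating $k$, and
passing to the limit. Truncation is also used by Frank and Seiringer \cite{FS}
and in the subsequent work of Kijaczko and Szczukiewicz \cite{KS}. Here we put
$y=tx$ and integrate in $x$ first. For a fixed slope $t\neq0,1$, the terms in
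question are integrable, and on each half-line they are just multiples of
$|u(x)|^p|x|^{-\alpha}$. The singularity then cancels before the integration in
$t$ takes place.

Our \textit{main aim} is a direct proof of criticality. The argument in
\cite[Lemmas 4.7--4.11]{BDS} majorizes the remainder in the representation by a
quadratic form, bounds that form on trapezoidal cutoffs by splitting it into
eight integrals, constructs a Hilbert space, and applies weak compactness and
Mazur's lemma. We replace these five lemmas by Lemma~\ref{l.null}, which
evaluates the remainder itself at $g(\eps\log|x|)$, for an arbitrary smooth
bump $g$. The result has the form
\[
\frac1\eps\int_\R G(\eps\log|t|)\,m(t)\,dt,
\]
where $G$ is smooth, nonnegative, and zero at the origin. Such a function
vanishes there to the second order, so the remainder is $O(\eps)$. The only
inequality needed for the integrand of the form is its nonnegativity.

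Several ingredients are borrowed. The pointwise identity \eqref{e.point} and
the plan of deducing criticality from the representation are taken from
\cite{BDS}. So is the evaluation of the constants by the inversion
$t\mapsto1/t$; see also \cite{FS}. Integrating a homogeneous kernel along lines
through the origin is a classical device, found in Hardy, Littlewood, and
P\'olya \cite[Chapter IX]{HLP}, and Beckner \cite{Beckner} used dilation
invariance to shorten the proofs of the sharp inequalities of \cite{FS}. Null
sequences and cutoffs on the logarithmic scale are standard in criticality
theory; see Devyver, Fraas, and Pinchover \cite{DFP}, Keller and Nietschmann
\cite{KN}, and Hake, Keller, and Pogorzelski \cite{HKP}. For discrete
Sobolev--Bregman forms, null sequences are constructed by Bogdan, Gupta,
Kaleta, and Szczukiewicz \cite{BGKS}. What we add is the use of this order of
integration for both theorems and the treatment of the remainder through $G$.

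Section~\ref{s.pre} fixes the notation. The theorems are stated in
Section~\ref{s.main} and proved in Section~\ref{s.proofs}, without using any
result of the papers cited above. Section~\ref{s.misc} treats the half-line and
shows that the weights of \cite{BDS} are the only critical ones which are
homogeneous of degree $-\alpha$.

\section{Preliminaries}\label{s.pre}

Functions are Borel measurable, $\Ro:=\R\setminus\{0\}$, and $q:=p/(p-1)$. The
letter $\sigma$ runs over $\{1,-1\}$, shortened to $\pm$ in subscripts. The
symbol $\lesssim$ denotes inequality up to a constant factor. In double
integrals we disregard the axes and the lines $|y|=|x|$, which are null sets.

The \textit{Bregman divergence}
$F_p(a,b):=|b|^p-|a|^p-pa^{\langle p-1\rangle}(b-a)$ will be used in the form
\begin{equation}\label{e.Young}
\frac1pF_p(a,b)=\frac{|a|^p}{q}+\frac{|b|^p}{p}-a^{\langle p-1\rangle}b,
\qquad a,b\in\R.
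\end{equation}
By Young's inequality, $F_p\ge0$. Since
$F_p(a,b)+F_p(b,a)=p(a-b)(a^{\langle p-1\rangle}-b^{\langle p-1\rangle})$, for
symmetric $k\geq 0$ we have
\begin{equation}\label{e.form2}
\E_{k,p}[u]=\int_\R\int_\R\frac1pF_p(u(x),u(y))\,k(x,y)\,dx\,dy\in[0,\infty].
\end{equation}
The next three definitions condense \cite[Definitions 2.1--2.5]{BDS}.

\begin{definition}
A function $k:\R^2\to[0,\infty]$ belongs to $K_\alpha$ if, for $x,y\in\R$ and
$\lambda>0$,
\[
k(x,y)=k(y,x),\qquad k(\lambda x,\lambda y)=\lambda^{-\alpha-1}k(x,y),\qquad
k(x,y)\lesssim|x-y|^{-\alpha-1}.
\]
\end{definition}

\begin{definition}
A real function $w$, locally integrable on $\Ro$, is a $(k,p)$-Hardy weight if
\begin{equation}\label{e.Hardy}
\E_{k,p}[u]\ge\int_\R|u(x)|^pw(x)\,dx
\end{equation}
for all continuous $u$ with compact support in $\Ro$. It is critical if, in
addition, every function $\widetilde w\ge w$ satisfying \eqref{e.Hardy} in
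place of $w$ is equal to $w$ a.e.
\end{definition}

\begin{definition}
Let $k\in K_\alpha$. For $r>0$ and $\rho\in\R$, put $h_{\rho,r}(x):=x^\rho$ if
$x>0$ and $h_{\rho,r}(x):=r|x|^\rho$ if $x<0$. For $\rho\in(-1,\alpha)$, put
\begin{equation}\label{e.C}
C_\sigma(k,r,\rho):=\int_0^1(1-t^\rho)(1-t^{\alpha-1-\rho})k(\sigma,\sigma t)\,dt
+\int_0^\infty(1-r^\sigma t^\rho)k(\sigma,-\sigma t)\,dt.
\end{equation}
For $s>0$ and $\beta\in(-p,p\alpha)\cap(-q,q\alpha)$, put
\begin{align*}
D_\sigma(k,p,s,\beta)&:=\frac1qC_\sigma\Big(k,s^{1/p},\frac\beta p\Big)
+\frac1pC_\sigma\Big(k,s^{1/q},\frac\beta q\Big),\\
w_{k,p,s,\beta}(x)&:=D_{\sign(x)}(k,p,s,\beta)\,|x|^{-\alpha},\qquad x\in\Ro.
\end{align*}
\end{definition}

Both integrals in \eqref{e.C} converge absolutely. Indeed, near $0$ the kernel
is bounded and the exponents $\rho$, $\alpha-1-\rho$, $\alpha-1$ exceed $-1$.
Near $1$ the first integrand is $O((1-t)^{1-\alpha})$, and at infinity the
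second is $O(t^{-\alpha-1}+t^{\rho-\alpha-1})$.

\section{Main results}\label{s.main}

Both theorems below are due to Bogdan, Dyda, and Szczukiewicz
\cite[Theorems 3.1 and 3.3]{BDS}. The first is the ground state representation.

\begin{theorem}\label{t.gsr}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$, $k\in K_\alpha$, $s>0$, and
$\beta\in(-p,p\alpha)\cap(-q,q\alpha)$. Put $h:=h_{\beta,s}$ and
\begin{equation}\label{e.R}
\RR[v]:=\int_\R\int_\R\frac1pF_p(v(x),v(y))\,h(x)^{1/q}h(y)^{1/p}k(x,y)\,dx\,dy.
\end{equation}
Then every $u\in L^p(\R,|x|^{-\alpha}dx)$ satisfies
\begin{equation}\label{e.gsr}
\E_{k,p}[u]=\int_\R|u(x)|^pw_{k,p,s,\beta}(x)\,dx+\RR\big[u/h^{1/p}\big],
\end{equation}
where the two sides may be equal to $+\infty$.
\end{theorem}

The interval $(-1,\alpha)$ contains $0$ and $\alpha-1$, hence also
$(\alpha-1)/p$ and $(\alpha-1)/q$. Thus $\beta=\alpha-1$ is always admissible.

\begin{theorem}\label{t.crit}
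For all $\alpha\in(0,2)$, $p\in(1,\infty)$, $k\in K_\alpha$, and $s>0$, the
function $W_{k,p,s}:=w_{k,p,s,\alpha-1}$ is a critical $(k,p)$-Hardy weight.
\end{theorem}

\section{Proofs}\label{s.proofs}

\subsection{Ground state representation}
For a function $f$ of two variables, let
\[
S_tf:=\int_\R\big(f(x,tx)+f(tx,x)\big)\,|x|\,dx,\qquad 0<|t|<1.
\]
Interchanging the arguments of $f$ does not change $S_tf$. If $f\ge0$, then
folding the plane onto $\{|y|<|x|\}$, substituting $y=tx$, and using Tonelli's
theorem gives
\begin{equation}\label{e.slice}
\int_\R\int_\R f(x,y)\,dx\,dy=\int_{-1}^1S_tf\,dt.
\end{equation}
For $u\in L^p(\R,|x|^{-\alpha}dx)$, we denote
$I_\sigma(u):=\int_{\{\sigma x>0\}}|u(x)|^p|x|^{-\alpha}\,dx$.

\begin{lemma}\label{l.slice}
Let $k\in K_\alpha$, $\rho\in(-1,\alpha)$, $r>0$,
$u\in L^p(\R,|x|^{-\alpha}dx)$, and
\[
f(x,y):=|u(x)|^p\Big(1-\frac{h_{\rho,r}(y)}{h_{\rho,r}(x)}\Big)k(x,y).
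\]
Then each integral $S_tf$ converges absolutely, $t\mapsto S_tf$ is integrable
on $(-1,1)$, and
\[
\int_{-1}^1S_tf\,dt=\sum_\sigma C_\sigma(k,r,\rho)\,I_\sigma(u).
\]
\end{lemma}

\begin{proof}
By homogeneity, $f(x,tx)|x|=|u(x)|^p|x|^{-\alpha}\psi_{\sign(x)}(t)$ for
$t\ne0,1$, where
\[
\psi_\sigma(t):=k(\sigma,\sigma t)\cdot
\begin{cases}1-t^\rho,&t>0,\\ 1-r^\sigma|t|^\rho,&t<0.\end{cases}
\]
The substitution $z=tx$ turns $\int_\R f(tx,x)|x|\,dx$ into
$t^{-2}\int_\R f(z,z/t)|z|\,dz$. Hence $S_tf$ converges absolutely and
\[
S_tf=\sum_\sigma\big[\psi_\sigma(t)+t^{-2}\psi_\sigma(1/t)\big]I_\sigma(u).
\]
For $0<t<1$ we have $k(\sigma,\sigma/t)=t^{\alpha+1}k(\sigma,\sigma t)$, so the
bracket equals
\[
\big(1-t^\rho+t^{\alpha-1}(1-t^{-\rho})\big)k(\sigma,\sigma t)
=(1-t^\rho)(1-t^{\alpha-1-\rho})k(\sigma,\sigma t).
\]
This is the first integrand in \eqref{e.C}. Over $(-1,0)$, the two terms in the
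bracket integrate to $\int_{-1}^0\psi_\sigma\,dt$ and
$\int_{-\infty}^{-1}\psi_\sigma\,dt$, which add up to the second integral in
\eqref{e.C}. The integrals in \eqref{e.C} converge absolutely, so the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gsr}]
Let $v:=u/h^{1/p}$. By \eqref{e.Young} and $(p-1)/p=1/q$,
\begin{multline*}
\frac1pF_p(v(x),v(y))\,h(x)^{1/q}h(y)^{1/p}\\
=\frac{|u(x)|^p}{q}\Big(\frac{h(y)}{h(x)}\Big)^{1/p}
+\frac{|u(y)|^p}{p}\Big(\frac{h(x)}{h(y)}\Big)^{1/q}
-u(x)^{\langle p-1\rangle}u(y).
\end{multline*}
The last term is the same as in $\frac1pF_p(u(x),u(y))$. Therefore the
nonnegative integrands $E$ of \eqref{e.form2} and $R$ of \eqref{e.R} are
related by
\begin{equation}\label{e.point}
E(x,y)=R(x,y)+\frac1qf_1(x,y)+\frac1pf_2(y,x),
\end{equation}
where $f_1$ and $f_2$ are the functions of Lemma~\ref{l.slice} with
$(\rho,r)=(\beta/p,s^{1/p})$ and $(\beta/q,s^{1/q})$, respectively. The
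integral is additive on the sum of a nonnegative function and an integrable
one. So, by the lemma, we may integrate first in $x$, to get
\[
S_tE=S_tR+\frac1qS_tf_1+\frac1pS_tf_2,\qquad 0<|t|<1,
\]
and then in $t$. Using \eqref{e.slice} for $E$ and $R$, and the lemma for $f_1$
and $f_2$, we arrive at
\[
\E_{k,p}[u]=\RR[v]+\sum_\sigma D_\sigma(k,p,s,\beta)\,I_\sigma(u),
\]
which is \eqref{e.gsr}.
\end{proof}

The functions $f_1$ and $f_2$ need not be integrable over $\R^2$. This does no
harm, because the order of integration was changed only for $E$ and $R$.

\subsection{Criticality}
From now on $\beta=\alpha-1$, so $h=h_{\alpha-1,s}$ in \eqref{e.R}. Fix any
nonnegative $g\in C_c^\infty(\R)$ with $g(0)=1$, and let
\[
v_\eps(x):=g(\eps\log|x|),\qquad x\in\Ro,\ \eps>0.
\]
Then $v_\eps\in C_c^\infty(\Ro)$, and $v_\eps\to1$ pointwise as $\eps\to0$.

\begin{lemma}\label{l.null}
There is $c<\infty$ such that $\RR[v_\eps]\le c\,\eps$ for all $\eps>0$.
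\end{lemma}

\begin{proof}
For $\tau\in\R$, let
\[
G(\tau):=\int_\R\frac1pF_p\big(g(z),g(z+\tau)\big)\,dz
=\int_\R g(z)^p\,dz-\int_\R g(z)^{p-1}g(z+\tau)\,dz,
\]
where the equality comes from \eqref{e.Young}. On the right, $\tau$ appears
only in the smooth factor $g(z+\tau)$. Hence $G$ is smooth and
$|G''|\le\|g''\|_\infty\int_\R g^{p-1}\,dz$. Since $G\ge0=G(0)$, we have
$G'(0)=0$, and Taylor's formula gives $G(\tau)\lesssim\tau^2$ on $\R$.

The kernel $J(x,y):=h(x)^{1/q}h(y)^{1/p}k(x,y)$ is homogeneous of degree
$\beta-\alpha-1=-2$. In \eqref{e.R} we substitute $y=tx$ and
$x=\sigma e^{z/\eps}$, so that
\[
v_\eps(x)=g(z),\qquad v_\eps(y)=g(z+\eps\log|t|),\qquad
J(x,y)\,dx\,dy=\frac1\eps J(\sigma,\sigma t)\,dz\,dt.
\]
By Tonelli's theorem,
\[
\RR[v_\eps]=\frac1\eps\sum_\sigma\int_\R G(\eps\log|t|)\,J(\sigma,\sigma t)\,dt
\lesssim\eps\int_\R\frac{|t|^{(\alpha-1)/p}\,(\log|t|)^2}{|1-t|^{\alpha+1}}\,dt.
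\]
The last integral converges at $0$ and at $\pm\infty$ because
$-1<(\alpha-1)/p<\alpha$. It converges at $1$ because the integrand is
$O(|1-t|^{1-\alpha})$ there and $\alpha<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
Since $\RR\ge0$, Theorem~\ref{t.gsr} shows that $W_{k,p,s}$ is a $(k,p)$-Hardy
weight. Let $w\ge W_{k,p,s}$ satisfy \eqref{e.Hardy}. Testing with
$u_\eps:=h^{1/p}v_\eps\in C_c^\infty(\Ro)$, and using \eqref{e.gsr} and
Lemma~\ref{l.null}, we get
\begin{equation}\label{e.test}
\int_\R v_\eps(x)^p\,h(x)\big(w(x)-W_{k,p,s}(x)\big)\,dx\le\RR[v_\eps]\le c\,\eps.
\end{equation}
As $\eps\to0$, Fatou's lemma yields $\int_\R h\,(w-W_{k,p,s})\,dx=0$. Since
$h>0$, we conclude that $w=W_{k,p,s}$ a.e.
\end{proof}

\section{Examples and miscellanea}\label{s.misc}

The proofs of the main results are complete, and we close with two
consequences.

\subsection{The half-line}
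Given $k\in K_\alpha$, apply Theorem~\ref{t.crit} to the kernel
$k\mathbf 1_{(0,\infty)^2}\in K_\alpha$. The corresponding form involves only
the values of $u$ on $(0,\infty)$, and \eqref{e.C} gives $D_-=0$ and
\[
D_+=\int_0^1\big(1-t^{(\alpha-1)/p}\big)\big(1-t^{(\alpha-1)/q}\big)k(1,t)\,dt.
\]
A Hardy weight on $(0,\infty)$, extended by zero, is a Hardy weight for this
form on $\R$. Hence $D_+x^{-\alpha}$ is critical on the half-line, as in
\cite[Corollary 3.4]{BDS}.

\subsection{Homogeneous Hardy weights}
The functions $u_\eps$ also give a converse to Theorem~\ref{t.crit}, which is
not stated in \cite{BDS}.

\begin{proposition}
Let $k\in K_\alpha$, $A_+,A_-\in\R$, and $w(x):=A_{\sign(x)}|x|^{-\alpha}$.
Then $w$ is a $(k,p)$-Hardy weight if and only if $w\le W_{k,p,s}$ for some
$s>0$. It is a critical one if and only if $w=W_{k,p,s}$ for some $s>0$.
\end{proposition}

\begin{proof}
In view of Theorem~\ref{t.crit}, it suffices to show that if $w$ is a Hardy
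weight, then $w\le W_{k,p,s}$ for some $s$. Write
$D_\sigma(s):=D_\sigma(k,p,s,\alpha-1)$. The derivation of \eqref{e.test} is
valid for every Hardy weight $w$ and every $s>0$. We have
$I_+(u_\eps)=\eps^{-1}\int_\R g^p\,dz$ and $I_-(u_\eps)=sI_+(u_\eps)$, so
letting $\eps\to0$ in \eqref{e.test} gives
\begin{equation}\label{e.lines}
\big(A_+-D_+(s)\big)+s\big(A_--D_-(s)\big)\le0,\qquad s>0.
\end{equation}
If $k(1,-t)=0$ for a.e. $t>0$, then the same holds for
$k(-1,t)=t^{-\alpha-1}k(1,-1/t)$, and $D_\pm$ do not depend on $s$. Letting
$s\to0$ and $s\to\infty$ in \eqref{e.lines}, we get $A_\pm\le D_\pm$.

Otherwise, both $k(1,-t)$ and $k(-1,t)$ are positive on subsets of $(0,\infty)$
of positive measure. By \eqref{e.C}, the continuous function $D_+(s)-D_-(s)$
then tends to $+\infty$ as $s\to0$ and to $-\infty$ as $s\to\infty$. Choose $s$
at which it equals $A_+-A_-$. The two differences in \eqref{e.lines} are then
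equal, so both are nonpositive.
\end{proof}

\end{document}
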